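# Radial estimates at the threshold: exact losses and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study radial source and sink estimates at the threshold regularity for systems with scalar principal symbol. For normally hyperbolic radial sets we determine the exact loss. In dimension at least two, the endpoint source estimate $B_{2,1}\to B_{2,\infty}$ then holds if and only if the transport cocycle on the radial set is bounded. For three-dimensional transitive Anosov flows it holds for every smooth potential. For arbitrary radial sets we prove an unconditional estimate, which loses a power of a logarithm when the cocycle is bounded near the radial set. A counterexample shows that this loss can occur.

## 1. Introduction

### 1.1. Known results

Let $\mathbf P$ be a pseudodifferential operator of order $k$ with real principal symbol. Radial estimates [Me, Va, HV, DZ1, DZ2] control $u$ in $H^s$ by $\mathbf Pu$ in $H^{s-k+1}$. They hold strictly above a threshold value of $s$ at a source, and strictly below it at a sink. The extensions to bundles over Anosov flows [Dy], to Hölder–Zygmund spaces [GL] and to rough coefficients [GGP] also require strict inequality.

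At the threshold, the model result is that of Agmon and Hörmander [AH]. Hintz [Hi] proved logarithmically refined radial estimates at the Kerr Cauchy horizon. For general radial sets, the best result I know is due to Wang [Wa]. For scalar $\mathbf P$ and $k>0$, he controls $u$ in $B^s_{2,\infty}$ by $\mathbf Pu$ in $B^{s-k+1}_{2,1}$. His hypothesis is that, for one fixed $T>0$,
$$
\int_0^T\langle\xi\rangle^{1-k}\Big(\sigma_{k-1}(\operatorname{Im}\mathbf P)+\big(s+\tfrac{1-k}2\big)\frac{H_{\sigma(\mathbf P)}\langle\xi\rangle}{\langle\xi\rangle}\Big)dt\le0 \tag{W}
$$
along every rescaled bicharacteristic starting in a neighbourhood of the radial set.

The printed source theorem in [Wa] needs a correction: a priori membership in the threshold space $B^s_{2,\infty}$ does not imply higher regularity. For example, $xD_x$ has threshold $1/2$ and annihilates the Heaviside function, which is locally in $B^{1/2}_{2,\infty}$. We use a condition of Rellich type instead.

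### 1.2. Setting

Let $M$ be a closed manifold and $\mathcal E$ a Hermitian bundle. Compactness is no restriction, since the estimates are microlocal. Operators act on $\mathcal E$-valued half-densities. Put
$$
\langle D\rangle=(1+\nabla^*\nabla)^{1/2},\qquad \Delta_j=\mathbf 1_{[2^{j-1},2^j)}(\langle D\rangle)\quad(j\ge1).
$$
We write $\|\cdot\|$ and $\|\cdot\|_\sigma$ for the $L^2$ and $H^\sigma$ norms. The $B^\sigma_{2,r}$ norm of $u$ is the $\ell^r$ norm of $2^{\sigma j}\|\Delta_ju\|$.

Let $\mathbf P$ be classical, of any order $k\in\mathbb R$, with real scalar principal symbol. To study it at regularity $s$, we study
$$
P=\langle D\rangle^{s-k+1}\mathbf P\langle D\rangle^{-s}\in\Psi^1
$$
at regularity $0$. Let $p$ be the principal symbol of $P$, let $\Sigma=\{p=0\}$, and let $\varphi_t=e^{tH_p}$. We identify subsets of $S^*M$ with cones.

A *radial source* is a nonempty compact invariant set $\Lambda\subset\Sigma$ in $S^*M$ with the following property: uniformly for $z$ near $\Lambda$, as $t\to+\infty$, the direction of $\varphi_{-t}z$ tends to $\Lambda$ and its length grows exponentially. By [DZ1, Lemma C.1] and its proof, we have:

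- a positive function $\rho$, homogeneous of degree one, such that $\ell=\log_2\rho$ satisfies $H_p\ell\le-c<0$ near $\Lambda$;
- *monotone cutoffs* $\chi\in C^\infty(S^*M;[0,1])$, supported arbitrarily near $\Lambda$, with $\chi=1$ near $\Lambda$ and $H_p\chi\le0$.

Fix a compact backward-invariant neighbourhood $U$ of $\Lambda$ on which the uniform convergence and the bound $H_p\ell\le-c$ hold.

Since $dp\ne0$ on $U$ and $p$ is conserved, $p/\rho$ is a defining function of $\Sigma$ that decays exponentially in backward time. On $\Sigma$ our flow agrees with the rescaled flow of $\mathbf P$. Hence a source in the sense of [DZ2, Wa] is a source in our sense.

Let $p_0$ be the subprincipal symbol of $P$ in a unitary frame. The *transport cocycle* $\mathcal M(t,z)$ is the solution operator of $\dot v=-\mathrm ip_0(\varphi_tz)v$. It is independent of the frame [De]. For compact backward-invariant $Z\subset U$, define
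$$
\kappa_Z(m)=\sup\{\|\mathcal M(t,z)\|:\ t\ge0,\ \varphi_tz\in Z,\ \ell(z)-\ell(\varphi_tz)\le m\}.
$$
This is the largest amplification across $m$ dyadic scales. It is nondecreasing, submultiplicative and at least $1$.

Replacing $s$ by $s+\sigma$ multiplies $\mathcal M$ by $(|\varphi_tz|/|z|)^\sigma$. So there is a *threshold* $s_*$ such that $s\ge s_*$ is equivalent to
$$
\log\kappa_\Lambda(m)=o(m). \tag{T}
$$
Condition (T) also gives $\log\kappa_U(m)=o(m)$. Indeed, for $\gamma>0$ and large $T$ we have $\|\mathcal M(T,\cdot)\|<e^{\gamma T}$ on $\Lambda$, hence near $\Lambda$. Orbit segments in $U$ spend only a bounded time outside that neighbourhood.

A *kernel* is a function $K(i,j)\ge1$ of integers $1\le i\le j$ such that
$$
K(i',j')\le C_\gamma2^{\gamma(|i-i'|+|j-j'|)}K(i,j)\quad\text{for every }\gamma>0. \tag{1}
$$
Put $K_N(i,j)=K(i,j)$ for $i\le j$, and $K_N(i,j)=2^{-N(i-j)}K(j,j)$ for $i>j$.

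**Definition.** *The radial estimates hold with kernel $K$* if the following is true. For every $B\in\Psi^0$ elliptic on $\Lambda$, there are $A,B_0\in\Psi^0$, with $A$ elliptic on $\Lambda$ and $\operatorname{WF}(B_0)\subset\operatorname{ell}(B)\setminus\Lambda$, such that for every $N\ge1$:

- every $u\in H^{-N}$ with $\liminf_{j\to\infty} K(1,j)\|\Delta_jBu\|=0$ satisfies
$$
\|\Delta_iAu\|\le C\sum_jK_N(i,j)\|\Delta_jBPu\|+C2^{-Ni}\|u\|_{-N}; \tag{S}
$$
- every $v\in H^{-N}$ satisfies
$$
\|\Delta_jAv\|\le C\sum_iK_N(i,j)\big(\|\Delta_iBP^*v\|+\|\Delta_iB_0v\|\big)+CK(1,j)\|v\|_{-N}. \tag{S*}
$$

The second estimate is the general sink estimate, because $\Lambda$ is a sink for $P'$ exactly when it is a source for $-P'^*$. The cocycles of these two operators along a segment are adjoint to each other.

For $K=1$, taking the supremum in (S) gives the endpoint estimate
$$
\|Au\|_{B^0_{2,\infty}}\le C\|BPu\|_{B^0_{2,1}}+C\|u\|_{-N}, \tag{E}
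$$
and (S\*) gives Wang's sink estimate. By Young's inequality, (S) with $K=1$ also gives the $B^\sigma_{2,r}\to B^\sigma_{2,r}$ estimates for all $\sigma>0$, under the same weak a priori condition.

### 1.3. New results

For an orbit segment from $z$ to $\varphi_tz$, with $t\ge0$, let $R=\rho(z)/\rho(\varphi_tz)$ be its frequency ratio. In this paper, $\Lambda$ is called *normally hyperbolic* if it is a smooth submanifold and, for some $a,a'$ with $0\le a<\min(a',\frac12)$, all segments in $\Lambda$ satisfy
$$
\|d\varphi_t|_{T\Lambda}\|\le CR^a,\qquad |d\varphi_tw|\ge cR^{a'}|w|\quad(w\in TS^*M/T\Lambda). \tag{2}
$$
Linearly repelling manifolds of radial points and linearly repelling closed orbits satisfy this with $a=0$. If the cone over $\Lambda$ is Lagrangian, the first inequality with $a<\frac12$ suffices: symplectic duality gives the second for every $a'<1-a$.

**Theorem 1 (exact loss).** *If $\Lambda$ is normally hyperbolic and (T) holds, then the radial estimates hold with $K(i,j)=\kappa_\Lambda(j-i)$.*

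**Theorem 2 (necessity).** *Let $\Lambda$ be any radial source.*

*(a) If the radial estimates hold with $K(i,j)=k_0(j-i)$, where $k_0$ is nondecreasing, then $\kappa_\Lambda\le Ck_0$.*

*(b) Let $\dim M\ge2$, let $A$ be elliptic on $\Lambda$, and let $\operatorname{WF}(B)\subset\operatorname{int}U$. Suppose that for some $r,r'\in[1,\infty]$ and $N>0$,*
$$
\|Au\|_{B^0_{2,r}}\le C\|BPu\|_{B^0_{2,r'}}+C\|u\|_{-N}\qquad(u\in C^\infty).
$$
*Then $\kappa_\Lambda$ is bounded. If $s=s_*$, then moreover $(r',r)=(1,\infty)$.*

Thus the kernel in Theorem 1 is optimal. In particular, **for normally hyperbolic $\Lambda$ and $\dim M\ge2$, the endpoint estimate holds if and only if the cocycle on $\Lambda$ is bounded.** Here are two examples, both with $s_*=\frac12$.

- For $\sin x\,D_x+\mathrm iJ$, with $J$ a nilpotent Jordan block of size $n$, the exact kernel is $(1+j-i)^{n-1}$.
- On $\mathbb T^3$ take $\sin x\,D_x+D_{y_1}+\nu D_{y_2}+\mathrm iV(y)$, with $\nu$ a Liouville number. Choose $V=(\partial_{y_1}+\nu\partial_{y_2})f$ smooth, with $f$ real and continuous but not smooth. The cocycle on the conormal bundle of $\{x=0\}$ is bounded, so (E) holds. But (W) fails: since $V$ has mean zero, (W) would force $f\circ\varphi_T=f$, which excludes small divisors and makes $f$ smooth.

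The next two theorems require no smoothness of $\Lambda$. *Dini continuous* means having a concave modulus of continuity $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$.

**Theorem 3 (rough metrics).** *Let $Z\subset U$ be compact and backward-invariant, with $\operatorname{dist}(\varphi_{-t}z,Z)\le Ce^{-\nu t}$ for $z\in U$, $t\ge0$ and some $\nu>0$. Suppose that there are $T>0$ and a Dini continuous Hermitian metric over $Z$ for which $\mathcal M(T,z)$ has norm at most $1$ whenever $\varphi_Tz\in Z$. Then the radial estimates hold with $K=1$.*

Wang's hypothesis is the special case of a scalar operator, $Z=U\cap\Sigma$ with $U$ small, and a smooth metric.

**Corollary.** *Let $X$ generate a smooth transitive Anosov flow on a closed three-manifold, and let $V\in C^\infty(M;\mathbb C)$. For $\mathbf P=-\mathrm i(X+V)$, the radial estimates at the source $E_s^*$ hold with $K=1$ at $s=s_*$.*

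*Proof.* The Anosov splitting gives the distance bound with $Z=\Lambda$. Since $E_s^*$ is a Hölder line bundle, $\log|\mathcal M|$ on $\Lambda$ is the orbit integral of a Hölder function $F$ on $M$. By (T), all periods of $F$ are nonpositive. The nonpositive Livšic theorem [LT, PS] then gives a Hölder function $f$ with $\int_0^tF(e^{t'X}x)\,dt'\le f(e^{tX}x)-f(x)$ for $t\ge0$. Apply Theorem 3 with the metric $e^{-2f}$. ∎

**Theorem 4 (all radial sets).** *Assume only (T). There is $L$, depending on $p,\rho,U$ but not on the lower order terms of $P$, such that the radial estimates hold with*
$$
K(i,j)=\exp\Big(L\int_i^{2j}\log\kappa_U(m)\,\frac{dm}m\Big).
$$
*In particular, if $\kappa_U\le\kappa_\infty<\infty$, they hold with $K(i,j)=(j/i)^{L\log\kappa_\infty}$.*

One might expect a bounded cocycle to give (E) in general. It does not.

**Theorem 5 (counterexample).** *There are a closed five-manifold and a symbol $p$ with a radial source $\Lambda$ such that the following holds. For every $\mu>0$ there is a scalar $P$ with principal symbol $p$ that satisfies $e^{-\pi\mu}\le|\mathcal M|\le e^{\pi\mu}$ on all orbit segments in $U$, and yet:*

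*(a) for all $A$ elliptic on $\Lambda$, all $B_0$ with $\operatorname{WF}(B_0)\cap\Lambda=\emptyset$, and all $N\ge1$, the estimate*
$$
\|Au\|_{B^0_{2,\infty}}\le C\big(\|Pu\|_{B^0_{2,1}}+\|B_0u\|_{B^0_{2,1}}+\|u\|_{-N}\big)
$$
*fails on $C^\infty$;*

*(b) estimate (S) fails for $K=(j/i)^{L'}$ whenever $0\le L'<\mu$.*

So the exponent $L\log\kappa_\infty$ in Theorem 4 is optimal up to the value of $L$, which we do not determine.

The tools below are standard: positive commutators with frequency cutoffs as in [Wa], complex absorption as in [Va, DZ1], averaging along the flow, and Gaussian beams. Auxiliary notation is local to each proof.

## 2. Preliminaries

For a Hermitian endomorphism-valued symbol $g$, put
$$
\Phi_tg(z)=\mathcal M(t,z)^*g(\varphi_tz)\mathcal M(t,z),\qquad \mathcal Lg=H_pg+\mathrm i(p_0^*g-gp_0).
$$
Then $\partial_t\Phi_t=\mathcal L\Phi_t=\Phi_t\mathcal L$.

Derivatives are measured on the cylinder $S^*M\times\mathbb R_\ell$. For $0\le\delta<\frac12$, let $S^m_\delta=S^m_{1-\delta,\delta}$ be the class of symbols whose derivatives of order $n$ are $O(\rho^{m+n\delta})$. We use a quantization, built from local Weyl quantizations, that preserves adjoints and the identity. The sharp Gårding inequality for systems [Hö, Theorem 18.6.14] states that
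$$
0\le g\in S^m_\delta\quad\Longrightarrow\quad\langle\operatorname{Op}(g)u,u\rangle\ge-C\|u\|^2_{(m-1+2\delta)/2},
$$
uniformly on bounded sets of symbols. We also use the pseudodifferential functional calculus for $\langle D\rangle$.

**Lemma 1.** *If $g,\mathcal Lg\in S^m_\delta$ and $G=\operatorname{Op}(g)$, then*
$$
2\operatorname{Im}\langle GPu,u\rangle=\langle\operatorname{Op}(\mathcal Lg)u,u\rangle+O\big(\|u\|^2_{(m-1+2\delta)/2}\big),
$$
*uniformly when $g$ and $\mathcal Lg$ range over bounded sets.*

*Proof.* The left side is $\langle\mathrm i(P^*G-GP)u,u\rangle$. In a chart and a unitary frame, the Weyl symbol of $G$ has an expansion $g+\sum_{n\ge1}L_ng$. Here $L_n$ is a differential operator of order at most $2n$, homogeneous of degree $-n$. The commutator $[H_p,L_n]$ has the same form, and $H_pg\in S^m_\delta$. Hence both $L_ng$ and $H_pL_ng$ lie in $S_\delta^{m-n(1-2\delta)}$. The composition formula now shows that $\mathrm i(P^*G-GP)$ has symbol $\mathcal Lg$ modulo $S_\delta^{m-1+2\delta}$. ∎

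**Lemma 2.** *Assume (T). Let $Y$ be $S^*M$ or a compact invariant submanifold. Suppose that $\|d\varphi_t|_{TY}\|\le CR^a$ on all segments in $Y\cap U$, where $a\ge0$. On these segments, the derivatives of order $n\ge1$ of $\varphi_t$ and $\mathcal M(t,\cdot)$ along $Y\times\mathbb R_\ell$ are $O(R^{na+\gamma})$ for every $\gamma>0$.*

*Proof.* We have $t\le C\log R$, and $R$ is multiplicative under concatenation of segments. For $n\ge2$, the $n$th derivative of the flow on $Y$ solves the variational equation, forced by products of lower derivatives of total order $n$. Duhamel's formula and induction give the bound. The increment of $\ell$ is the orbit integral of a smooth function on $Y$, so it obeys the same bound. Finally, apply the same induction to the transport equation, whose propagator is $O(R^\gamma)$ on every subsegment by (T). ∎

For $Y=S^*M$ the hypothesis always holds with some $a=a_0\ge1$ depending only on $p,\rho,U$.

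We shall also use the bounds
$$
\|\Delta_iE\Delta_j\|\le C_n2^{-n|i-j|}\ \ (E\in\Psi^0),\qquad K_N(i',j')\le C2^{(N+1)(|i-i'|+|j-j'|)}K_N(i,j). \tag{3}
$$
The first follows from boundedness of $E$ on $H^{\pm n}$. Together they show that operators of order zero are bounded for the weighted sums in (S) and (S\*).

## 3. From barriers to estimates

Let $\mathcal A_j=\{2^{j-2}\le|\xi|\le2^{j+1}\}$. A *$K$-barrier* is a family of Hermitian symbols $g_i\ge0$, $i\ge i_0$, satisfying the following conditions uniformly in $i$, for some $\delta<\frac12$ and some open neighbourhood $U_0$ of $\Lambda$.

- **(G1)** $g_i$ is supported in $|\xi|\ge c2^i$, and $g_i$, $\mathcal Lg_i$ are bounded in $S^\gamma_\delta$ for every $\gamma>0$.
- **(G2)** $\mathcal Lg_i\le0$ everywhere, and $\mathcal Lg_i\le-c$ on $U_0\cap\mathcal A_i$.
- **(G3)** $g_i\le CK(i,j)^2$ on $\mathcal A_j$ for $j\ge i$.

**Proposition.** *If (T) holds and a $K$-barrier exists, then the radial estimates hold with kernel $K$.*

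*Proof.* Put $\epsilon=(1-2\delta)/5$, $\sigma_0=\epsilon/2$ and $N_1=N+1$.

**Step 0: an invertible model.** By (T), for large $T$ the positive definite symbol $m_{\sigma_0}=\int_0^T\Phi_t(\rho^{2\sigma_0}I)\,dt$ satisfies $\mathcal Lm_{\sigma_0}<0$ on $\Lambda$. Put $m_\sigma=\rho^{2(\sigma-\sigma_0)}m_{\sigma_0}$. After shrinking $U_0$ inside $U$,
$$
\mathcal Lm_\sigma\le-cm_\sigma\quad\text{on }U_0,\qquad\text{for all }\sigma\ge\sigma_0. \tag{4}
$$
Choose a self-adjoint $G_\sigma$ with principal symbol $m_\sigma$ and $\langle G_\sigma u,u\rangle\asymp\|u\|_\sigma^2$.

Choose $q\in C^\infty(S^*M;[0,1])$ vanishing on an open neighbourhood $V$ of $\Lambda$, with $\operatorname{supp}(1-q)\subset U_0$. Note that $V$ does not depend on $N$. Let $J_h=\phi(h\langle D\rangle)$, where $\phi$ is smooth, $0\le\phi\le1$, $\phi=1$ on $[0,0.6]$ and $\phi=0$ on $[0.9,\infty)$. Set
$$
\widetilde P=P-\mathrm i\lambda\operatorname{Op}(q)-\mathrm i\lambda'J_h^2 .
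$$

Let $\sigma\in\{\sigma_0,N_1\}$. For large $\lambda$ we have $\mathcal Lm_\sigma-2\lambda qm_\sigma\le-cm_\sigma$ everywhere. Also $[G_\sigma,J_h]=O(h):H^\sigma\to H^{-\sigma}$, because $h^{-1}(I-J_h)$ is principally scalar and bounded in $\Psi^1$. Gårding's inequality gives
$$
-2\operatorname{Im}\langle G_\sigma\widetilde Pu,u\rangle\ge c\|u\|_\sigma^2-C\|u\|_{\sigma-1/2}^2+\lambda'\big(c\|J_hu\|_\sigma^2-Ch\|u\|_\sigma^2\big).
$$
We have $\|u\|_{\sigma-1/2}^2\le\|J_hu\|_\sigma^2+Ch\|u\|_\sigma^2$. So we can fix $\lambda'$ large, and then $h$ small, to make the right side at least $c'\|u\|_\sigma^2$.

It follows that $\|u\|_\sigma\le C\|\widetilde Pu\|_\sigma$. By Friedrichs' lemma this holds whenever $u,\widetilde Pu\in H^\sigma$. The same argument applies to the adjoint of $\widetilde P$ for the inner product $\langle G_\sigma\cdot,\cdot\rangle$. Thus $\widetilde P$ is injective on $H^{\sigma_0}$ and has a bounded inverse $\mathcal R:H^{N_1}\to H^{N_1}$. Likewise, with $\lambda$ chosen large enough, $P-\mathrm i\lambda$ has an inverse that is bounded on $H^{1}$ and on $H^{-1}$.

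We claim that
$$
\|\Delta_i\mathcal R\Delta_j\|\le CK_N(i,j). \tag{5}
$$
For $i>j$ this follows from boundedness on $H^{N_1}$. Steps 1–3 treat $i\le j$. Let $f=\Delta_jf$ and $u=\mathcal Rf$, so that $\|u\|_{N_1}\le C2^{N_1j}\|f\|$. Put
$$
w_i=K(\min(i,j),j)\|f\|+2^{-\epsilon i}\|u\|_{-\epsilon}.
$$

**Step 1: $\|\Delta_iEu\|\le C_Ew_i$ for classical $E\in\Psi^0$ with $\operatorname{WF}(E)\subset U_0$.** This is immediate if $i>j$ or $i<i_0$. Otherwise, take $\psi\in C_c^\infty((\frac14,2))$ real and equal to $1$ on $[\frac12,1]$. By (G2), for small $c$,
$$
-\mathcal Lg_i+2\lambda qg_i-c\,\psi(2^{-i}|\xi|)^2\sigma(E)^*\sigma(E)\ge0 .
$$
By (G1), each term here, and $g_i$ itself, is $O(2^{-2\epsilon i})$ in $S^{3\epsilon}_\delta$. Note that $3\epsilon-1+2\delta=-2\epsilon$. Lemma 1 for $\widetilde P$ and the sharp Gårding inequality therefore give
$$
c\|\Delta_iEu\|^2\le2|\langle\operatorname{Op}(g_i)f,u\rangle|+C2^{-2\epsilon i}\|u\|_{-\epsilon}^2 .
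$$
Fix $\delta'\in(\delta,\frac12)$. By (G1) and (G3), the operators $K(i,j)^{-2}2^{N_1j}\operatorname{Op}(g_i)\psi(2^{-j}\langle D\rangle)$ are bounded in $\Psi^{N_1}_{\delta'}$. Hence
$$
\|\operatorname{Op}(g_i)f\|_{-N_1}\le C2^{-N_1j}K(i,j)^2\|f\|.
$$
The pairing above is thus at most $CK(i,j)^2\|f\|^2$, as required.

**Step 2: $\|\Delta_iu\|\le Cw_i$.** Take $E$ as in Step 1, principally scalar and microlocally equal to $I$ near $\operatorname{supp}(1-q)$. Then
$$
(P-\mathrm i\lambda)(I-E)u=(I-E)f-[P,E]u+Su
$$
with $S$ smoothing. By Step 1 applied to $[P,E]$, the $l$th block of the right side is $O(w_l)$. Therefore
$$
\|\Delta_i(I-E)u\|\le C\sum_l2^{-|i-l|}w_l\le Cw_i.
$$

**Step 3: $\|u\|_{-\epsilon}\le CK(1,j)\|f\|$.** Suppose not. Then there are $u_n=\mathcal Rf_n$ with $f_n=\Delta_{j_n}f_n$, $\|u_n\|_{-\epsilon}=1$ and $K(1,j_n)\|f_n\|\to0$. Step 2 and (1) give
$$
\|\Delta_iu_n\|\le o(1)2^{\epsilon i/4}+C2^{-\epsilon i}.
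$$
So $u_n$ is bounded in $H^{-\epsilon/2}$, and a subsequence converges in $H^{-\epsilon}$ to some $u_\infty\ne0$. The limit lies in $H^{\sigma_0}$ and satisfies $\widetilde Pu_\infty=0$. This contradicts injectivity.

Since $2^{-\epsilon i}K(1,j)\le CK(i,j)$, Steps 2 and 3 prove (5).

**Step 4: choice of cutoffs.** Choose a principally scalar $A_1$, microlocally equal to $I$ near $\Lambda$, with $\operatorname{WF}(A_1)\subset V\cap\operatorname{ell}(B)$. Choose $B_2$ elliptic on $\Lambda$ with $\operatorname{WF}(B_2)\cap\operatorname{WF}(I-A_1)=\emptyset$. Let $A$ and $A'$ quantize monotone cutoffs $\chi$ and $\chi'$ supported in $\operatorname{ell}(B_2)$, with $\chi'=1$ near $\operatorname{supp}\chi$.

The usual estimate above the threshold reads
$$
\|Aw\|_N\le C\|B_2Pw\|_N+C\|w\|_{-N}\qquad(w\in H^{N+1}). \tag{6}
$$
We recall its proof. By (4), $\mathcal L(\chi^2m_N)\le-c\chi^2m_N$. Sharp Gårding then gives (6) with the extra term $\|A'w\|_{N-1/2}$. Propagation of singularities ([DZ2, Theorem E.47]; see [De] for systems) bounds this term by $C\|Aw\|_{N-1/2}$ plus the right side of (6). Interpolation absorbs $\|Aw\|_{N-1/2}$.

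**Step 5: the sink estimate.** Put $B_0=[P^*,A]$. By ellipticity of $B$, we have $\widetilde P^*A=EBP^*+B_0+S$ with $E\in\Psi^0$ and $S$ smoothing. For $f=\Delta_jf$, (5) gives
$$
|\langle Av,f\rangle|=|\langle\widetilde P^*Av,\mathcal Rf\rangle|\le C\|f\|\sum_iK_N(i,j)\|\Delta_i\widetilde P^*Av\| .
$$
By (3), this implies (S\*).

**Step 6: the source estimate.** First let $u$ be smooth. Put
$$
u_1=\mathcal RA_1Pu,\qquad F_i=\sum_jK_N(i,j)\|\Delta_jA_1Pu\|.
$$
By (1), (3) and (5),
$$
\|\Delta_iAu_1\|\le CF_i,\qquad \|u_1\|_{-N}\le CF_1\le C'2^{Ni}F_i.
$$
We have $P(u-u_1)=(I-A_1)Pu+(\widetilde P-P)u_1$. Both $B_2(I-A_1)$ and $B_2(\widetilde P-P)$ are smoothing. Applying (6) to $u-u_1$ therefore yields
$$
\|\Delta_iAu\|\le CF_i+C2^{-Ni}\|u\|_{-N}. \tag{7}
$$

For general $u$, apply (7) to $J_{2^{-m}}u$. The commutator $[A_1P,J_{2^{-m}}]$ is bounded in $\Psi^0$ and microsupported in $\operatorname{WF}(A_1)\cap\{0.6\le2^{-m}|\xi|\le0.9\}$. By the elliptic parametrix construction it equals
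$$
E_m\,\tilde\phi(2^{-m}\langle D\rangle)B+O(2^{-m\infty})_{\Psi^{-\infty}},
$$
with $E_m$ bounded in $\Psi^0$ and $\tilde\phi\in C_c^\infty((\frac12,1))$. For fixed $i$, its contribution to $F_i$ is at most $C_iK(1,m)\|\Delta_mBu\|+o(1)$. By hypothesis this tends to zero along a subsequence, so (7) holds for $u$.

Finally, $A_1=EB+S$ with $E\in\Psi^0$ and $S$ smoothing. Now (3) and the bound $K_N(i,j)\le C2^{-Ni}2^{(N+1)j}$ turn (7) into (S). ∎

## 4. Construction of barriers

Fix $d$ with $\mathcal A_j\subset\{|\ell-j|\le d-1\}$ for all $j$. Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,-d]$, $\theta=1$ on $[d,\infty)$, and $\theta'>0$ in between.

### Proof of Theorem 1

The function $\kappa_\Lambda(j-i)$ is a kernel, by submultiplicativity and (T). Choose $\delta$ with $a<\delta<\min(a',\frac12)$. Put $\nu=(\delta-a)/2$ and $r=2^{\ell-i+d}$. Changing $i$ only translates the construction in $\ell$, so all bounds are uniform in $i$.

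*Solving the transport equation on $\Lambda$.* Take a smooth $\psi\ge0$ with $\psi(r)=0$ for $r\le\frac12$ and $\psi(r)=r^{-\nu}$ for $r\ge1$. On the cone over $\Lambda$, define
$$
h=\int_0^\infty\Phi_t(\psi(r)I)\,dt,\qquad\text{so that}\quad\mathcal Lh=-\psi(r)I .
$$
Only segments with $R\le2r$ contribute, and the orbit integral of $\psi(r)$ is bounded. Using also Lemma 2, for $r\ge1$ we get
$$
0\le h\le C\kappa_\Lambda(1+\log_2r)^2,\qquad|\partial^nh|\le C_{n,\gamma}r^{na+\gamma}. \tag{8}
$$
Moreover $h\ge c$ for $1\le r\le2^{2d}$.

*Extension.* Take a tubular neighbourhood of $\Lambda$, with normal coordinates $w$, and identify the fibres of $\mathcal E$ unitarily along the normal directions. Extend $h$ to be independent of $w$ at fixed $\ell$. By Taylor's formula,
$$
\mathcal Lh=-\psi(r)I+\sum_\alpha w_\alpha D_\alpha h, \tag{9}
$$
where the $D_\alpha$ are first order operators with smooth coefficients independent of $\ell$. On the set $\{r\ge1,\ |w|\le C\eta r^{-\delta}\}$, (8) bounds the sum by $C'\eta r^{-\delta+a+\nu}=C'\eta r^{-\nu}$. Thus $\mathcal Lh\le0$ on this set if $\eta$ is small.

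*A shrinking cutoff.* Let $F_0=r^{2\delta}\operatorname{dist}(\cdot,\Lambda)^2$. Since $\delta<a'$, (2) gives a time $T$ with $F_0\circ\varphi_T\ge F_0$ near $\Lambda$. Then $F=\int_0^TF_0\circ\varphi_t\,dt$ satisfies $H_pF\ge0$ and $F\asymp r^{2\delta}|w|^2$ near $\Lambda$. Let $\beta$ be smooth and nonincreasing, with $\beta=1$ near $0$ and $\beta=0$ on $[1,\infty)$. For small $\eta$, set
$$
g_i=\theta(\ell-i)\,\beta(F/\eta^2)\,h .
$$
Then $\mathcal Lg_i\le\theta'(\ell-i)(H_p\ell)\,\beta(F/\eta^2)h$, which gives (G2). The first bound in (8) gives (G3).

Both $F$ and $H_pF$ are quadratic forms in $r^\delta w$, with smooth coefficients independent of $\ell$. The vector $r^\delta w$ is bounded on $\operatorname{supp}g_i$. So $\beta(F/\eta^2)$ and its $H_p$-derivative satisfy the $S^0_\delta$ bounds there. Together with (8) and (9), this gives (G1). ∎

### Proof of Theorem 3

The hypotheses imply that $\Lambda\subset Z$ and that $\kappa_\Lambda$ is bounded, so (T) holds. We may assume $\nu\le1$ and $\omega(r)\ge r$.

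Write the metric as a positive definite endomorphism $g^0$. Extend it to a positive definite section over $S^*M$ with modulus of continuity $C\omega$, using McShane's extension locally and a partition of unity. The hypothesis says that $g^0-\Phi_{-T}g^0\le0$ on $Z$.

Put $\tau=\varepsilon(\ell-i+d)$ with $\varepsilon$ small, and work where $\tau\ge0$. For a monotone cutoff $\chi$ supported in $U$, let $\chi_i(z)=\chi(\varphi_{\tau(z)}z)$. Then
$$
H_p\chi_i=(1+\varepsilon H_p\ell)\,(H_p\chi)\circ\varphi_\tau\le0,
$$
and $\operatorname{dist}(z,Z)\le Ce^{-\nu\tau}$ on $\operatorname{supp}\chi_i$.

Let $\tilde g$ be the mollification of $g^0$ at a scale proportional to $e^{-\tau}$, using nonnegative kernels in local unitary frames. It is uniformly positive definite and bounded, and
$$
|\tilde g-g^0|\le C\omega(e^{-\tau}),\qquad|\partial^n\tilde g|\le C_ne^{n\tau}.
$$
Put $g^1=\int_{-T}^0\Phi_t\tilde g\,dt$. On $\operatorname{supp}\chi_i$, comparison with a nearest point of $Z$ gives
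$$
\mathcal Lg^1=\tilde g-\Phi_{-T}\tilde g\le C\omega(e^{-\nu\tau})\,g^1 .
$$
By the Dini condition, the nonincreasing function $\omega(e^{-\nu\tau})$ has a smooth integrable majorant $\tilde\omega$ on $[0,\infty)$ with bounded derivatives. The function $W=\exp(C_1\int_0^\tau\tilde\omega)$ is bounded. Since $H_p\tau\le-c\varepsilon$, we have $\mathcal L(Wg^1)\le0$ on $\operatorname{supp}\chi_i$ for large $C_1$.

Hence $g_i=\theta(\ell-i)\chi_iWg^1$ satisfies (G2) and (G3) with $K=1$. By the displayed formulas and Lemma 2, the derivatives of order $n$ of $g_i$ and $\mathcal Lg_i$ are $O(e^{Cn\tau})=O(\rho^{C'\varepsilon n})$, with $C'$ independent of $n$ and $\varepsilon$. So (G1) holds for small $\varepsilon$. ∎

### Proof of Theorem 4

The stated function $K$ satisfies (1), because $\log\kappa_U(m)=o(m)$. Let $\varepsilon=1/(4a_0)$ and $L=1/\log(1+\varepsilon)$. Let $\chi$ be a monotone cutoff supported in $U$. For large $i$ and $n\ge0$, define
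$$
\ell_n=(1+\varepsilon)^ni,\qquad\theta_n=\theta(\ell-\ell_n),\qquad e_n=-\chi H_p\theta_n\ge0,\qquad h_n=\int_0^\infty\Phi_t(e_nI)\,dt .
$$
Then $\mathcal Lh_n=-e_nI$.

Where $\ell\le\ell_{n+1}+d$, only segments with $\log_2R\le\varepsilon\ell_n+2d\le\ell_n$ contribute to $h_n$. Since $\chi$ decreases along the flow, in this region
$$
0\le h_n\le\kappa_U(\ell_n)^2\chi .
$$
It follows that
$$
\mathcal L\big((1-\theta_{n+1})h_n\big)\le-e_n+\kappa_U(\ell_n)^2e_{n+1}.
$$
Put $\Pi_n=\prod_{m<n}\kappa_U(\ell_m)^2$ and
$$
g_i=\sum_{n\ge0}\Pi_n(1-\theta_{n+1})h_n .
$$
At each point at most two terms are nonzero. The inequalities telescope to $\mathcal Lg_i\le-e_0$, which gives (G2).

By monotonicity of $\kappa_U$, the $n$th term is at most
$$
\Pi_{n+1}\le\exp\Big(2L\int_i^{\ell_{n+1}}\log\kappa_U(m)\,\frac{dm}m\Big).
$$
If this term is nonzero somewhere on $\mathcal A_j$, then $\ell_{n+1}\le(1+\varepsilon)(j+2d)\le2j$. This gives (G3).

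The same bound shows that $\Pi_{n+1}\le C_\gamma\rho^\gamma$ on the support of the $n$th term. The contributing segments there have $R\le C\rho^\varepsilon$. Lemma 2 and the identity $\mathcal Lh_n=-e_nI$ give (G1) with $\delta=\frac14$. ∎

## 5. Proof of Theorem 2

**Beams.** Consider a compact orbit segment $\varphi_tz$ in $U\cap\Sigma$. It is embedded in $T^*M$, because $\ell$ strictly decreases along it. Let $v(t)=\mathcal M(t,z)v(0)$, and let $\beta(t)$ be smooth and supported in the interior of the segment. There are smooth sections $u_h$, semiclassically microlocalized on the segment, such that for every $e\in C_c^\infty(T^*M;\operatorname{End}\mathcal E)$, as $h\to0$,
$$
\begin{aligned}
\|\operatorname{Op}_h(e)u_h\|^2&\to\int|\beta|^2\,|e(\varphi_tz)v(t)|^2dt,\\
\|\operatorname{Op}_h(e)Pu_h\|^2&\to\int|\beta'|^2\,|e(\varphi_tz)v(t)|^2dt .
\end{aligned} \tag{10}
$$

We recall the construction. Darboux's theorem and the flow give symplectic coordinates near the segment in which $p=\xi_1$ and the segment lies on the $x_1$-axis. Trivialize $\mathcal E$ unitarily there, and conjugate by a microlocally unitary Fourier integral operator [Zw, Chapters 11–12]. Then $P$ becomes $D_{x_1}+\operatorname{Op}_h(\tilde p_0)+O(h)$. Take $\beta(x_1)\tilde v(x_1)$ times a normalized Gaussian of width $h^{1/2}$ in the other variables, where $(D_t+\tilde p_0)\tilde v=0$ on the axis. The operator $\mathcal L$ is determined by $\mathrm i(P^*G-GP)$, so it is preserved by the conjugation. Hence $\tilde v$ equals $v$ up to a scalar phase, and (10) follows.

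Take $h=2^{-n}$. Only finitely many blocks $\Delta_{n+l}$ matter as $n\to\infty$, and $\|u_h\|_{-N}\to0$. In unit time, $\ell$ changes by an amount comparable to $1$, and $|v|$ changes by a bounded factor. Comparing the $\Delta_j$ with smooth cutoffs, (10) therefore identifies block norms with norms over unit time intervals, up to fixed constants and a bounded number of neighbouring blocks.

**(a)** Take $z\in\Lambda$ and $t_0\ge0$ with $\ell(z)-\ell(\varphi_{t_0}z)\le m$. Let $\beta=1$ on $[0,t_1]$, where $t_1\gg t_0$, with transitions of unit length. Apply (S) at the levels met during $[t_0,t_0+1]$, and let $h\to0$. This gives
$$
|v(t_0)|\le C_Nk_0(m)|v(0)|+C_N2^{-cN(t_1-t_0)}|v(t_1)| .
$$
We have $|v(t_1)|\le e^{C(t_1-t_0)}|v(t_0)|$. Fix $N$ large and let $t_1\to\infty$ to obtain $|v(t_0)|\le Ck_0(m)|v(0)|$.

**(b)** We first show that $\Lambda$ lies in the closure of $\Sigma\setminus\Lambda$. The Liouville measure on $\Sigma$ is invariant and homogeneous of degree $\dim M-1>0$. The part of the cone over $\Lambda$ where $\rho\le1$ has finite measure. For large $t$, the flow maps it into its own dilate by $\frac12$. So it has measure zero, which proves the claim.

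Every forward orbit starting in $U\setminus\Lambda$ leaves $U$. For such an orbit in $\Sigma$, we can let $\beta$ drop from $1$ to $0$ while the orbit is in $U\setminus\operatorname{WF}(B)$. This drop does not contribute to $BPu_h$.

Let $\beta$ rise on $[-1,0]$. Apply the assumed estimate, let $h\to0$, and then let $z$ tend to a point of $\Lambda$. For all orbits in $\Lambda$ and all $t_0\ge1$ we obtain
$$
|v(t_0)|+\|v\|_{L^r(0,t_0)}\le C|v(0)| .
$$
Thus $\kappa_\Lambda$ is bounded.

If $r<\infty$, use $|v(t_0)|\le C|v(t)|$ for $t\le t_0$ to get $|v(t_0)|\le Ct_0^{-1/r}|v(0)|$. If $r'>1$, let $\beta$ rise on $[0,t_0]$ instead, with $|\beta'|\le2/t_0$. This gives $|v(t_0)|\le Ct_0^{1/r'-1}|v(0)|$. In either case $\|\mathcal M(t_0,\cdot)\|\le\frac12$ on $\Lambda$ for some $t_0$, which implies $s>s_*$. ∎

## 6. Proof of Theorem 5

We construct $P'=-P$, which has a radial sink. Its amplification is $e^{\mu y}$, where $y$ is an angle that bicharacteristics cannot move by more than $\pi$. A real subprincipal term pushes wave packets across the invariant hypersurfaces $y\in\pi\mathbb Z$.

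### 6.1. The operator

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Use coordinates $(x,y,w)\in\mathbb R\times\mathbb T\times\mathbb T^3$ with dual variables $(\xi,\eta,\omega)$. For $\xi>0$ put $\hat\eta=\eta/\xi$ and $\hat\omega=\omega/\xi$. Choose real smooth functions as follows:

- $b:\mathbb T\to[-1,1]$ with $b(0)=0$, $b=1$ on $[2,3]$ and $b=-1$ on $[4,5]$, and put $a=b+b'$;
- $F\in C_c^\infty(\mathbb R)$ with $F(\sigma)=\sigma$ on $[-1,1]$;
- $e\in C^\infty(\mathbb T)$ with $e(w_2)=w_2$ near $0$.

Let
$$
W=\varepsilon_0\,e(w_2)\big(\partial_{w_1}-e(w_2)\partial_{w_2}+\sin w_3\,\partial_{w_3}\big),
$$
with $\varepsilon_0>0$ so small that $\|dW\|\le\frac12$. Define
$$
\begin{aligned}
p'&=-x\xi+a(w_1)\sin y\;\xi F(\hat\eta)+\langle W,\omega\rangle,\\
p_0'&=\hat\eta\cos w_3+\mathrm i\mu\,a(w_1)\sin y\;F'(\hat\eta).
\end{aligned}
$$
Hamilton's equations give $\dot\xi=\xi$ and $\dot y=a(w_1)\sin y\,F'(\hat\eta)$, together with
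$$
\dot x=-x+O(1),\qquad\dot{\hat\eta}=-\hat\eta+O(1),\qquad\dot{\hat\omega}=-\hat\omega-(dW)^{\mathsf T}\hat\omega+O(1).
$$
So for large $R_0$ the forward flow maps $U=\{|(x,\hat\eta,\hat\omega)|\le R_0\}$ into its interior. The compact invariant set $\Lambda=\bigcap_{t\ge0}e^{tH_{p'}}U$ attracts $U$ uniformly. It lies in $\{p'=0\}$, since $p'/\xi$ decays like $e^{-t}$. Thus $\Lambda$ is a radial sink. It contains the invariant torus $\Lambda_0=\{x=0,\ \hat\eta=0,\ \hat\omega=0\}$.

The hypersurfaces $y\in\pi\mathbb Z$ are invariant, and $\operatorname{Im}p_0'=\mu\dot y$. Hence $e^{-\pi\mu}\le|\mathcal M|\le e^{\pi\mu}$ on every segment in $U$, in both time directions.

Embed $[-2R_0,2R_0]$ in a circle to obtain a closed five-manifold $M$. Choose a classical operator $P'$ on $M$ with real principal symbol, whose principal and subprincipal symbols near $U$ are $p'$ and $p_0'$. We can arrange that, microlocally near $\Lambda_0$, it equals
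$$
P_1=-\mathrm i\,\mathrm{Lie}_X+\mathrm i\mu\,a(w_1)\sin y+\cos w_3\;m(D),\qquad X=-x\partial_x+a(w_1)\sin y\,\partial_y+W .
$$
Here $\mathrm{Lie}$ is the Lie derivative on half-densities. The multiplier $m$ has order zero and equals $\eta/\xi$ when $\xi\ge1$ and $|(\hat\eta,\hat\omega)|\le1$.

### 6.2. A transport equation on the circle

Fix an integer $n\ge2$, and let $T\to\infty$. Constants may depend on $n$, except those denoted $c_0$ and $C_0$.

Put $\tau_k=e^{2\pi nk}$ for $k=0,1,2$. We use the variables $t=T\tau$ and $\xi=Te^t$, with $\tau\in[\tau_0,\tau_2]$. The formulas
$$
w_1=\log\tau,\qquad w_2=\frac1{\varepsilon_0t},\qquad\tan\frac{w_3}2=\frac\tau{\tau_1}
$$
define an orbit $w(t)$ of $W$. Along it, $\cos w_3$ equals $c(\tau)=(\tau_1^2-\tau^2)/(\tau_1^2+\tau^2)$. On the real line, consider
$$
\dot y=a(\log\tau)\sin y+c(\tau)/\xi,\qquad y(T)=y_0 . \tag{11}
$$

**Lemma 3.** *For every $y_0$, both $y(T\tau_1)-y(T\tau_0)$ and $y(T\tau_1)-y(T\tau_2)$ are at least $2\pi(n-1)$.*

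*Proof.* Put $\alpha=t\,b(\log\tau)$. Then $\dot\alpha=a(\log\tau)$ and $|\alpha|\le t$. Write $y$ as the image of $\tilde y$ under the time-$\alpha$ flow of $\sin y\,\partial_y$, so that $\tan(y/2)=e^\alpha\tan(\tilde y/2)$. Direct computation gives
$$
\sin y\,\partial_y=\sin\tilde y\,\partial_{\tilde y},\qquad e^{-t}\partial_y=\Big(e^{-t-\alpha}\cos^2\frac{\tilde y}2+e^{-t+\alpha}\sin^2\frac{\tilde y}2\Big)\partial_{\tilde y}. \tag{12}
$$
Equation (11) becomes
$$
\frac{d\tilde y}{d\tau}=c(\tau)\Big(e^{-t-\alpha}\cos^2\frac{\tilde y}2+e^{-t+\alpha}\sin^2\frac{\tilde y}2\Big). \tag{13}
$$
So $\tilde y$ increases for $\tau<\tau_1$ and decreases for $\tau>\tau_1$.

Consider the intervals on which $\log\tau$ lies in $[2,3]+2\pi\mathbb Z$ or in $[4,5]+2\pi\mathbb Z$. Each has $\tau$-length at least $e^3-e^2>4\pi$, and $|c|\ge\frac12$ on each. On intervals of the first kind, $|d\tilde y/d\tau|\ge\frac14$ wherever $\cos\tilde y\le0$. On those of the second kind, the same holds wherever $\cos\tilde y\ge0$. Each interval is therefore long enough for $\tilde y$ to cross the corresponding half-circle.

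Consequently, before $\tau_1$, each period of $b$ improves a bound $\tilde y\ge\frac\pi2+2\pi l$ to $\tilde y\ge\frac\pi2+2\pi(l+1)$. After $\tau_1$, each period improves $\tilde y\le\frac{3\pi}2+2\pi l$ to $\tilde y\le\frac{3\pi}2+2\pi(l-1)$. There are $n$ periods on each side of $\tau_1$, and $y=\tilde y$ at each $\tau_k$. ∎

Let $Y_t$ be the vector field in (11). Regard $y_0$ as a function of $(t,y)$, and let $v(t)$ be a constant multiple of the half-density $e^{\mu(y-y_0)}|dy_0|^{1/2}$ on $\mathbb T$. It solves
$$
(\partial_t+\mathrm{Lie}_{Y_t})v=\mu\big(a(\log\tau)\sin y+c(\tau)/\xi\big)v . \tag{14}
$$
Normalize it by $\|v(T\tau_1)\|=1$. The quantity $\|v(t)\|^2$ is proportional to $\int_0^{2\pi}e^{2\mu(y(t)-y_0)}dy_0$. So Lemma 3 and (14) give
$$
\|v(T\tau_0)\|+\|v(T\tau_2)\|\le C_0e^{-2\pi\mu n},\qquad\big|\partial_t\log\|v\|\big|\le C_0 . \tag{15}
$$

The factors $e^{-t\pm\alpha}$ in (12) and (13) are at most $1$, and $\tau$ ranges over a fixed interval. Hence the map $y_0\mapsto\tilde y$ and its inverse have all derivatives bounded uniformly in $T$. By (12),
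$$
\|\mathrm{Lie}_{\sin y\,\partial_y}v\|\le C,\qquad\|\partial_y^lv\|\le C_le^{lt}. \tag{16}
$$
By (14), the second bound also holds for mixed derivatives in $(t,y)$ of total order $l$.

### 6.3. The quasimode

Take an $L^2$-normalized bump of radius $e^{-\sqrt T}$ centred at $w(T)$, and transport it by $W$ as a half-density. Call the result $\psi(t,w)$. Near the orbit, the time-$t'$ flow of $W$ is
$$
\big(w_1,\ w_2,\ \tan\tfrac{w_3}2\big)\mapsto\big(w_1+\log\lambda,\ w_2/\lambda,\ \lambda\tan\tfrac{w_3}2\big),\qquad\lambda=1+\varepsilon_0w_2t' .
$$
On the relevant set, its derivatives and those of its inverse are polynomially bounded in $T$. So $\psi(t)$ is supported within $O(T^{-\infty})$ of $w(t)$, and its derivatives of order $l$ have norm $O(e^{lT})$.

Let $\beta(t)$ be supported in $[T\tau_0,T\tau_2]$ and equal to $1$ except for fixed transitions of unit length at the two ends. Define $u$ on $\mathbb R\times\mathbb T^4$ through its unitary Fourier transform in $x$:
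$$
\xi^{1/2}\mathcal F_xu(\xi,y,w)=\hat u(t,y,w):=\beta(t)\,v(t,y)\,\psi(t,w),\qquad\xi=Te^t,
$$
with $\mathcal F_xu=0$ for $\xi\le0$. The map $u\mapsto\hat u$ is an isometry. It sends $\mathrm{Lie}_{-x\partial_x}$ to $\partial_t$, and $x$ to $\mathrm i\xi^{-1}(\partial_t-\frac12)$.

Derivatives of $\hat u$ of order $l$ have $L^2_{y,w}$ norm $O(e^{lt})=O(\xi^lT^{-l})$. Therefore
$$
\|x^lu\|+\big\||(\hat\eta,\hat\omega)|^l\hat u\big\|\le C_lT^{1/2-l},\qquad\|u\|_{-1}\le Ce^{-T},\qquad\|u\|_2\le e^{CT}. \tag{17}
$$
Inserting cutoffs in $x$ and in $(\hat\eta,\hat\omega)$, we conclude that
$$
\|Eu\|=O(T^{-\infty})\quad\text{for }E\in\Psi^0\text{ localized in }x\text{ with }\operatorname{WF}(E)\cap\Lambda_0=\emptyset . \tag{18}
$$

By (17), replacing $m(D)$ by $\eta/\xi$ changes $P_1u$ by $O(T^{-\infty})$ in $L^2$. After this replacement, (14) shows that $\mathrm iP_1u$ corresponds to
$$
\beta'v\psi+\beta\Big[\big(a(w_1)-a(\log\tau)\big)\big(\mathrm{Lie}_{\sin y\,\partial_y}-\mu\sin y\big)+\big(\cos w_3-c(\tau)\big)\xi^{-1}\partial_y+\mu\,c(\tau)\xi^{-1}\Big]v\psi .
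$$
The second term is $O(T^{-\infty})$ in $L^2$, by (16) and the support property of $\psi$.

Fix $Q\in\Psi^0$, with Schwartz kernel supported near $x=0$, that is microlocally equal to $I$ near $\Lambda_0$ and microsupported where $P'=P_1$. Put $u'=Qu\in C^\infty(M)$. By (18), the commutator with $Q$ is negligible. So
$$
P'u'=f_0+f_2+f_*,
$$
where $f_0$ and $f_2$ come from the two transitions of $\beta$, and $\|f_*\|=O(T^{-\infty})$.

Put $j_k=\lfloor\log_2(Te^{T\tau_k})\rfloor$. By (15) and the derivative bounds, for large $T$ we have $\|f_k\|_{\pm1}\le C_02^{\pm j_k}e^{-2\pi\mu n}$. Hence
$$
\|\Delta_jf_k\|\le C_02^{-|j-j_k|}e^{-2\pi\mu n}\qquad(k=0,2). \tag{19}
$$
Both $f_*$ and $B_0u'$ are $O(T^{-\infty})$ in $L^2$ and $O(e^{CT})$ in $H^1$. Splitting the sum at a large multiple of $T$, we get, for every $L'\ge0$,
$$
\sum_jj^{L'}\big(\|\Delta_jf_*\|+\|\Delta_jB_0u'\|\big)+\|u'\|_{-1}\to0 . \tag{20}
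$$

On the other hand, by the normalization and (15), the part of $u$ with $|t-T\tau_1|\le1$ has norm at least $c_0$. By (17) it is concentrated near $\Lambda_0$, where $AQ$ is elliptic. The semiclassical elliptic estimate with $h=2^{-j_1}$ gives an index $i$ such that
$$
|i-j_1|\le C_0,\qquad\|\Delta_iAu'\|\ge c_0 . \tag{21}
$$

Suppose that the estimate in (a) holds. Apply it to $u'$ and let $T\to\infty$. Then (19)–(21) give $c_0\le C_0e^{-2\pi\mu n}$, which is false for large $n$.

Suppose instead that (S) holds with $K=(j/i)^{L'}$. We have $j_0<i$, and $j_2/i\to e^{2\pi n}$ as $T\to\infty$. So (3) and (19)–(21) give $c_0\le C_0e^{2\pi n(L'-\mu)}$ for every $n$. Hence $L'\ge\mu$, which proves (b). ∎
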